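\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}

\title[Finsler spheres of constant positive curvature]
{FINSLER SPHERES OF CONSTANT POSITIVE CURVATURE, \\
WITH AND WITHOUT HOMOGENEITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the homogeneous Finsler metrics of constant positive flag
curvature. Up to scale and covering, they are the round metrics and one
family of Randers metrics on each odd-dimensional sphere. On $S^3$ that
family is the one found by Bao and Shen. This settles the case
$Sp(m)/Sp(m-1)$, which was left open by Xu. Using holomorphic discs, we
then construct an infinite-dimensional family of metrics of constant
flag curvature $1$ on every sphere $S^n$, $n\geqslant 2$. We also show
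that for $n\geqslant 3$, each homogeneous example is a limit of
cohomogeneity one examples which are neither Randers nor projectively
flat.
\end{abstract}

\maketitle

\section{Introduction}

A Finsler metric $F$ assigns a length to each tangent vector of a
manifold $M$, in a way that need not be symmetric under $y\mapsto -y$.
All metrics in this paper are $y$-global: they are smooth and strongly
convex on the whole of $TM\smallsetminus 0$. Such a metric is homogeneous
if its isometries act transitively on $M$. We are interested in metrics
whose flag curvature $K$ is a positive constant, normalized to be $1$.

Bao and Shen \cite{BS} found a one-parameter family of invariant Randers
metrics of constant positive flag curvature on the Lie group $S^3$, and
showed that they are not projectively flat. Bejancu and Farran \cite{BF}
extended this family to all odd-dimensional spheres. We denote the
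resulting metrics by $F_c$, $0<c<1$, and give their formula in \S 2.
Bao, Robles and Shen \cite{BRS} later classified all Randers metrics of
constant flag curvature.

It remained to decide whether there are homogeneous examples which are
not Randers. Xu \cite{X1} proved that there are none, unless the
connected isometry group is $Sp(m)$ acting on $S^{4m-1}$. (He reports
that L.~Huang had found this as well.) In \cite{X2} he reduced the
exceptional case to metrics whose antipodal map has finite order greater
than $2$, and recorded it as an open problem. Since $Sp(1)=S^3$, that
case includes the original setting of \cite{BS}. Our first goal is to
settle it.

\begin{quote}
\textbf{Theorem A.} Let $(M,F)$ be a connected homogeneous Finsler
manifold of dimension $n\geqslant2$ with $K=1$. Then either its
universal cover is the round sphere, or $n$ is odd and the universal
cover is $(S^n,F_c)$ for a unique $c\in(0,1)$.
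\end{quote}

The proof measures the mean width of the indicatrix in two ways. In
\S 3, the antipodal map shows that it equals the mean width of the round
unit sphere. In \S 4, Jacobi fields produced by $Sp(m)$ give a lower bound
for the same quantity. The bound is therefore attained, and in \S 5 we
deduce that the indicatrix is a translate of the unit sphere.

One then asks how much of this rigidity survives without homogeneity.
Bryant \cite{Br} found a finite-dimensional family of projectively flat
metrics with $K=1$ on each $S^n$, and an infinite-dimensional family of
metrics with $K=1$ on $S^2$. Lange and Mettler \cite{LaM} gave further
examples on $S^2$. For $n\geqslant3$ there are many local solutions
\cite{Br}. However, the only global ones known to us are the Randers
metrics, Bryant's metrics, and their deformations by Killing fields. Our
second goal is to show that there are many more.

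\begin{quote}
\textbf{Theorem B.} Let $n\geqslant2$. There is an integer $k$ such that
every smooth vector field $V$ on $S^n$ with $V(-x)=-V(x)$, and with
sufficiently small $C^k$ norm, determines a Finsler metric $F^V$ on
$S^n$ with $K=1$. All its geodesics are closed, of length $2\pi$.
Moreover:
\begin{itemize}
\item[(i)] Each isometry class is attained only by fields $V$ whose
graphs $M_V\subset\mathbb C^{n+1}$ (see \S 6) lie in one orbit of
$O(n+1,\mathbb C)$. Thus the family is infinite-dimensional modulo
isometry.
\item[(ii)] If $V\not\equiv0$ vanishes near some great circle, then
$F^V$ is neither Randers nor projectively flat. Nor is it obtained by
navigation from a metric of either kind with $K=1$.
\item[(iii)] If $n\geqslant3$, each metric on $S^n$ listed in Theorem A
is a $C^\infty$ limit of cohomogeneity one metrics with $K=1$ that are
neither Randers nor projectively flat.
\end{itemize}
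\end{quote}

The construction combines two earlier ideas. Bryant \cite{Br} uses a
complex quadric to parametrize the real projective lines. LeBrun and
Mason \cite{LM} obtain Zoll surfaces from holomorphic discs attached to a
deformed $\mathbb{RP}^2\subset\mathbb{CP}^2$; see \cite{Le} for the
stability of such discs in general. We keep the quadric and deform
$\mathbb{RP}^n$. The discs are produced in \S 6. In \S 7 we check directly
that their boundaries are the geodesics of a Finsler metric with $K=1$.
Statements (i)--(iii) are proved in \S 8, and \S 9 contains some closing
remarks.

\section{Randers spaces, navigation, and the antipodal map}

The indicatrix of $F$ at $x$ is the hypersurface $\{F=1\}$ in $T_xM$.
Given a vector field $W$ with $F(-W)<1$, translating each indicatrix by
$W$ produces a new Finsler metric. This process is called navigation.
Randers metrics are those obtained in this way from Riemannian ones. If
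$W$ is a Killing field of $F$, navigation preserves the condition $K=1$
(\cite{MH}, \cite{FM}).

For $n$ odd, let $W(x)=ix$ be the Hopf field on the unit sphere
$S^n\subset\mathbb C^{(n+1)/2}$. Navigation from the round metric by $cW$
gives
$$F_c(x,y)=\frac{\sqrt{(1-c^2)|y|^2+c^2\langle y,W\rangle^2}
 -c\,\langle y,W\rangle}{1-c^2}\,.$$
These metrics are invariant under the unitary group and have $K=1$. They
are mutually non-isometric, because the maximum of $F_c(-y)/F_c(y)$ is
$(1+c)/(1-c)$. When $n=3$, the metric $\sqrt{1-c^2}\,F_c$ is the one of
\cite{BS} with flag curvature $1/(1-c^2)$.

We use the following standard facts; see \cite{BCS}. Let $\gamma$ be a
unit speed geodesic, $g$ the fundamental tensor evaluated at
$\dot\gamma$, and $\xi=F_y(\dot\gamma)$ the momentum. Let $D$ be covariant
differentiation along $\gamma$, which preserves $g$.
\begin{itemize}
\item Jacobi fields satisfy $D^2Y+\mathcal RY=0$. The condition $K=1$
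says that $\mathcal R$ is the identity on the normal space $\ker\xi$.
\item The curve $(\gamma,\xi)$ is an orbit of the Hamiltonian flow of
the dual norm $H$, and $\dot\gamma=H_\xi$. If $E_1,\dots,E_{n-1}$ is a
$g$-orthonormal basis of $\ker\xi$, the identity
$g^{-1}=\frac12(H^2)_{\xi\xi}$ gives
\begin{equation}\label{hess}
 H_{\xi\xi}(\gamma,\xi)=\textstyle\sum_jE_j\otimes E_j .
\end{equation}
\item On two variations through unit speed geodesics, with Jacobi fields
$Y_1$, $Y_2$, the symplectic form $d\xi\wedge dx$ takes the value
$g(DY_1,Y_2)-g(Y_1,DY_2)$.
\item If $K=1$, the Cartan tensor $C$ satisfies $D^2C+C=0$ along
$\gamma$ (\cite{AZ}).
\end{itemize}

Now let $M$ be complete and simply connected, with $n\geqslant2$ and
$K=1$. We recall the antipodal map (\cite{Sh}, \cite{BFIMZ}). Normal
Jacobi fields that vanish at $t=0$ are $\sin t$ times parallel fields.
Hence all geodesics from $x$ meet at time $\pi$, at a point $\psi(x)$.
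Since $\psi(\gamma(t))=\gamma(t+\pi)$, the map $\psi$ is an isometry
whose lift is the time $\pi$ geodesic flow. It commutes with every
isometry.

Collapse the boundary of the closed ball of radius $\pi$ in $T_xM$ to a
point. Then $\exp_x$ induces a map from a sphere to $M$. This map is a
local homeomorphism, since near the collapsed point it is given by the
backward exponential map at $\psi(x)$. So it is a covering, and hence a
homeomorphism. In particular:
\begin{quote}
$(*)$ Geodesics are injective on $[0,\pi]$, and distinct geodesics from
$x$ do not meet at a common time $t\in(0,\pi)$.
\end{quote}

The universal cover of the manifold in Theorem A is homogeneous, hence
complete, and is therefore a sphere. By \cite{MS} and \cite{Bo}, its
connected isometry group acts as one of the standard transitive linear
groups. Xu's result \cite[Corollary 1.3]{X1} states that if this group is
not $Sp(m)$, then $F$ is obtained from the round metric by navigation
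with a Killing field of constant length. Such a field is a multiple of a
Hopf field, or zero. So Theorem A reduces to the following statement,
which is proved in \S 3--\S 5.
\begin{quote}
Every $Sp(m)$-invariant metric with $K=1$ on
$S^{4m-1}\subset\mathbb H^m$, $m\geqslant1$, is obtained from the round
metric by navigation with a field $x\mapsto xw$, where
$w\in\Im\mathbb H$ and $|w|<1$.
\end{quote}

\section{The sphere $S^{4m-1}$ and its reduced geodesic flow}

Scalars act on $\mathbb H^m$ from the right. We identify covectors with
vectors by means of $\langle x,y\rangle=\Re(x^*y)$. For a covector $\xi$
at $x$, put
$$p:=x^*\xi\in\Im\mathbb H,\qquad r:=|\xi|,\qquad \xi=xp+v,\quad
v\perp x\mathbb H .$$
The stabilizer $Sp(m-1)$ of $x$ fixes exactly the line $x\mathbb H$, and
is transitive on the spheres in its complement. So $H=f(p,r)$, where $f$
is homogeneous of degree one. If $m\geqslant2$, then $f$ is smooth for
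$|p|<r$. If $m=1$, then $v=0$.

The function $r$ generates the round geodesic flow. For
$u\in\Im\mathbb H$, the function $\langle p,u\rangle$ generates right
multiplication by $e^{tu}$. These flows commute, so $H$ Poisson commutes
with $r$. The Hamiltonian flow $\varphi_t$ of $H$ therefore preserves
the \emph{round} unit bundle $\Sigma=\{r=1\}$. By homogeneity it
preserves the tautological $1$-form, and hence the standard measure on
$\Sigma$. Its orbits project to the unit speed geodesics of $F$.

We write points of $\Sigma$ as $(x,\nu)$, and denote the restriction of
$H$ to $\Sigma$ by $h$. Thus $h(x,\cdot)$ is the support function of the
indicatrix. The purpose of this section is to prove:
\begin{equation}\label{mean}
 \text{the mean value of $h$ over $\Sigma$ is $1$.}
\end{equation}

As noted in \cite{X2}, $\psi$ commutes with $Sp(m)$ and so has the form
$\psi(x)=xq$ for a unit quaternion $q$. Hence $\varphi_\pi$ acts on $p$
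as the rotation $p\mapsto q^{-1}pq$.

Fix $\sigma\in(0,1]$, with $\sigma=1$ if $m=1$. Regard $h$ as a function
on the $2$-sphere $S_\sigma=\{|p|=\sigma\}$. The flow $\varphi_t$ induces
on $S_\sigma$ the flow
\begin{equation}\label{euler}
 \dot p=2\,p\times\nabla h .
\end{equation}
For $\sigma<1$ this is the chain rule applied to $f(p,r)$. For
$\sigma=1$, note that $H$ is even in $v$. So along $v=0$ it has the same
differential as $f(p,|p|)$, which depends on $p$ alone.

\subsection{The critical values}

Let $p=\sigma u$, with $|u|=1$, be a critical point of $h$ on
$S_\sigma$. We claim that
\begin{equation}\label{crit}
 h(p)=1+b\sigma,\qquad\text{where}\quad e^{\pi bu}=-q
 \quad\text{and}\quad |b|<1 .
\end{equation}

If $\sigma=1$, the corresponding geodesic is $xe^{thu}$. Thus
$e^{\pi hu}=q$. The geodesic closes at time $2\pi/h$, so $(*)$ gives
$0<h<2$. This is \eqref{crit} with $b=h-1$.

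If $\sigma<1$, write $f_r=a$ and $\nabla_pf=bu$ at $(p,1)$. Euler's
theorem gives $h=a+b\sigma$. Since $p$ is constant along the orbit, the
geodesic is
$$\gamma(t)=(x\cos at+\nu\sin at)\,e^{tbu}.$$
The component of $\dot\gamma(0)=H_\xi$ orthogonal to $x\mathbb H$ is
$av$. The function $s\mapsto H(xp+sv)$ is even and strictly convex, so
$a>0$. Since $\gamma(\pi)=xq$ and $\nu\notin x\mathbb H$, the number $a$
is an integer. If $a\geqslant2$, the stabilizer of $x$ would fix
$\gamma(\pi/a)$ while moving $\dot\gamma(0)$, contrary to $(*)$. Hence
$a=1$ and $e^{\pi bu}=-q$.

To bound $b$, write the maximum and minimum of $h$ on $S_\sigma$ as
$1+b_\pm(\sigma)\sigma$. The functions $b_\pm$ are continuous on $(0,1]$
and satisfy $\cos\pi b_\pm=-\Re q$. They are therefore constant. They lie
in $(-1,1)$ at $\sigma=1$, and $b_-\leqslant b\leqslant b_+$. This proves
\eqref{crit}.

\subsection{The mean value}

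By \eqref{crit}, $bu$ is the unique $w_0\in\Im\mathbb H$ with $|w_0|<1$
and $e^{\pi w_0}=-q$. If $w_0=0$, every critical value is $1$, and
$h\equiv1$. Otherwise $h$ has exactly two critical points on $S_\sigma$,
with values $1\pm|w_0|\sigma$. Each level $\{h=s\}$ between them is a
single closed orbit of \eqref{euler}, whose period $\tau(s)$ is
continuous in $s$.

The time $\pi$ map is a fixed rotation about $w_0$. If it has finite
order $l$, then $l\pi/\tau(s)$ is an integer. If it has infinite order,
then $h$ is invariant under all rotations about $w_0$, and the flow turns
each parallel uniformly. The angle of the rotation then determines
$\pi/\tau(s)$ up to sign and an integer. In both cases $\tau$ has
countably many values, so it is constant.

By the coarea formula, the area of $\{h\leqslant s\}$ has derivative
$2\sigma\tau(s)$. Hence $h$ is uniformly distributed on
$[1-|w_0|\sigma,\,1+|w_0|\sigma]$, and its mean over $S_\sigma$ is $1$.
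The measure on $\Sigma$ is invariant under rotations of $p$, so
\eqref{mean} follows.

\section{Killing fields along a geodesic}

Put $d:=4m-2$, and let $\nu^\perp$ be the orthogonal complement of $\nu$
in $T_xS^{4m-1}$. It has dimension $d$, and is the normal space of the
geodesic through $(x,\nu)$. Let $A$ be the Hessian $H_{\xi\xi}(x,\nu)$,
viewed as a symmetric operator on $\nu^\perp$. Its eigenvalues are the
principal radii of the indicatrix.

Fix an orbit $(x(t),\nu(t))$ of $\varphi_t$. If $m\geqslant2$, assume that
$0<|p|<1$. We shall prove that
\begin{equation}\label{ineq}
 \int_0^\pi\tr A\,dt\ \geqslant\ \pi d ,
\end{equation}
and examine the case of equality.

\subsection{A conserved complex structure}

Let $\Pi$ be the quaternionic span of $x$ and $\nu$. Define an
$\mathbb H$-linear map $I$ on $\Pi$ by $Ix=\nu$ and $I\nu=-x$. (For
$m=1$ this is $I=\nu x^*$.) Since $x^*\nu$ is imaginary, $I$ is
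skew-Hermitian, and $I^2=-1$. Unit Killing fields of this kind are
familiar from the Clifford--Wolf homogeneity of round spheres \cite{BN}.

By Noether's theorem, $\langle\nu,Zx\rangle$ is constant along the orbit
for each $Z\in\mathfrak{sp}(m)$. In other words, the matrix
$$\nu x^*-x\nu^*=I\,(xx^*+\nu\nu^*)$$
is constant. Its range is $\Pi$, and the right-hand side is its polar
decomposition. Hence $\Pi$ and $I$ do not depend on $t$. Extend $I$ to a
constant element of $\mathfrak{sp}(m)$ with $I^2=-1$. It preserves
$\nu(t)^\perp$ for each $t$.

Let $\mathfrak m$ be the space of $Z\in\mathfrak{sp}(m)$ with $ZI=-IZ$,
modulo those that vanish on $\Pi$. In a suitable orthonormal basis
adapted to $\Pi$, the map $I$ is $\mathbf i$ times the identity matrix.
The anticommuting $Z$ are then the matrices $S\mathbf j$, with $S$
complex symmetric. Counting the entries in the first two columns of $S$
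(in the only column, if $m=1$) gives $\dim\mathfrak m=d$.

For $Z\in\mathfrak m$, consider the Jacobi field $Y_Z(t):=Zx(t)$. Since
$IZ$ is skew, $Y_Z(t)$ lies in $\nu(t)^\perp$. If $Zx(t)=0$, then
$Z\nu(t)=-IZx(t)=0$, and $Z$ vanishes on $\Pi$. So $Z\mapsto Y_Z(t)$ is an
isomorphism from $\mathfrak m$ onto $\nu(t)^\perp$ for \emph{every} $t$.

The momentum of our geodesic is $\nu/h$, and its variation under $Z$ is
$Z\nu/h=-IY_Z/h$. Evaluating the symplectic form gives
\begin{equation}\label{wron}
 g(DY_Z,Y_{Z'})-g(Y_Z,DY_{Z'})=-\frac2h\,\langle IY_Z,Y_{Z'}\rangle .
\end{equation}

\subsection{The inequality}

Let $E(t):\mathbb R^d\to\nu(t)^\perp$ be a parallel $g$-orthonormal
frame, and write $Y_Z(t)=E(t)L(t)Z$. The maps $L(t)$ are invertible, and
$\ddot L+L=0$ because $K=1$. Put
$$N:=\dot LL^{-1},\qquad B:=h^{-1/2}E .$$
The Hessian of $H$ at $\nu/h$ is $hA$. So \eqref{hess} and \eqref{wron}
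become
\begin{equation}\label{BN}
 BB^T=A,\qquad N-N^T=-2\,B^TIB ,
\end{equation}
where transposes refer to the Euclidean inner products.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $N(0)$. The map
$L(t)=(\cos t+N(0)\sin t)L(0)$ is always invertible, so no $\lambda_j$ is
real. The eigenvalues of $N(t)$ are
$$\lambda_j(t)=\frac{d}{dt}\log(\cos t+\lambda_j\sin t).$$
As $t$ runs from $0$ to $\pi$, the argument of $\cos t+\lambda_j\sin t$
changes monotonically by $\pm\pi$. Thus
\begin{equation}\label{wind}
 \int_0^\pi\sum_j|\Im\lambda_j(t)|\,dt=\pi d .
\end{equation}

Now fix $t$, and choose a unitary basis $u_1,\dots,u_d$ of $\mathbb C^d$
in which $N(t)$ is triangular. Extend $B$ and $I$ complex linearly. Then
$\lambda_j(t)=u_j^*Nu_j$, and \eqref{BN} gives
\begin{equation}\label{schur}
 \sum_j|\Im\lambda_j(t)|=\sum_j\big|(Bu_j)^*I(Bu_j)\big|
 \ \leqslant\ \sum_j|Bu_j|^2=\tr A .
\end{equation}
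Together with \eqref{wind}, this proves \eqref{ineq}.

If equality holds in \eqref{ineq}, it holds in \eqref{schur} for all
$t\in[0,\pi]$. Each $Bu_j$ is then an eigenvector of the unitary map $I$.
Since $A=\sum_j(Bu_j)(Bu_j)^*$, we conclude that $A$ commutes with $I$.

\section{The indicatrix is a round sphere}

On the unit sphere of each cotangent space, which has dimension $d$, we
have $\tr A=\Delta h+d\cdot h$. By \eqref{mean}, the mean of $\tr A$ over
$\Sigma$ is $d$. Since $\varphi_t$ preserves the measure, the left-hand
side of \eqref{ineq} has mean $\pi d$. The orbits considered in \S 4 fill
an open set of full measure. So equality holds on all of them, and $A$
commutes with $I$ at every point of that set.

We deduce that $A$ is a scalar there.
\begin{itemize}
\item If $m=1$, then $A$ is a symmetric operator on a plane and commutes
with a quarter turn. So it is a scalar.
\item If $m\geqslant2$, write $\nu=xp+v$ as before. Let $\mathcal E$ be
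the space of $v'\perp x\mathbb H$ with $\langle v',v\rangle=0$. It has
dimension $4m-5$. Since $H$ depends on $v$ only through $|v|$, the
operator $A$ acts on $\mathcal E$ as a scalar. It acts as the same scalar
on $I\mathcal E$. For $v'\in\mathcal E$ we have
$$x^*Iv'=-\nu^*v'=-v^*v',$$
and this takes every value in $\Im\mathbb H$, whereas $x^*v'=0$. Hence
$\mathcal E+I\mathcal E$ has dimension at least $4m-2$, and is all of
$\nu^\perp$.
\end{itemize}

By continuity, $A$ is a scalar $\lambda(\nu)$ on the whole unit sphere of
$T^*_xS^{4m-1}$. On that sphere $d(H_\xi)=\lambda\,d\nu$. Exterior
differentiation shows that $\lambda$ is constant, since $d\geqslant2$. It
equals $1$, because $\tr A$ has mean $d$. Thus $H_\xi=\nu+W(x)$, and
$$H(x,\xi)=|\xi|+\langle\xi,W(x)\rangle .$$
The field $W$ is $Sp(m)$-invariant, so $W(x)=xw$ with
$w\in\Im\mathbb H$. Positivity of $H$ gives $|w|<1$. If $w\neq0$, right
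multiplication by $w/|w|$ is an orthogonal complex structure, so $F$ is
isometric to $F_c$ with $c=|w|$. This completes the proof of Theorem A.

\section{Holomorphic discs and a family of Finsler metrics}

We turn to Theorem B. Let $z\cdot z'$ be the complex bilinear dot product
on $\mathbb C^{n+1}$. Extend $V$ to $\mathbb R^{n+1}\smallsetminus0$ by
$V(\lambda x)=\lambda V(x)$ for all real $\lambda\ne0$, and put
$$\widehat M:=\{x+iV(x):x\neq0\},\qquad
 M_V:=\widehat M\cap\{z\cdot z=1\}.$$
Since $x\cdot V(x)=0$ and $V$ is small, $z\cdot z$ is real and positive
on $\widehat M$. We identify $M_V$ with $S^n$ through
$z\mapsto\Re z/|\Re z|$. Note that $M_V$ determines $V$.

For a $2\pi$-periodic function $f$, let $f_j$ be its Fourier coefficient
at $e^{ijt}$. We say that $f$ \emph{has modes} $\geqslant\mu$ if $f_j=0$
for all $j<\mu$. We look for loops $z(t)$ in $\widehat M$ such that
\begin{equation}\label{disc}
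 z(t+\pi)=-z(t),\qquad z\ \text{has modes}\geqslant-1 .
\end{equation}
For such a loop, $e^{it}z(t)$ extends holomorphically to the unit disc in
the variable $e^{2it}$. So it bounds a holomorphic disc in
$\mathbb{CP}^n$.

Write $z=x+iV\circ x$, where $x$ is real and $x(t+\pi)=-x(t)$. Let $T$
multiply the $j$th Fourier coefficient by $i\sgn j$ when $|j|\geqslant3$,
and by $0$ otherwise. Then \eqref{disc} is equivalent to
\begin{equation}\label{bishop}
 x=u\cos t+v\sin t+T(V\circ x)
\end{equation}
for some $u,v\in\mathbb R^{n+1}$. This is an equation of Bishop's type
\cite{Bi}.

We solve it in the Hilbert space of antiperiodic loops with one
derivative in $L^2$. Let $(u,v)$ range over the pairs whose Gram matrix is
close to the identity. The operator $T$ has norm $1$. On a ball of fixed
small radius about $u\cos t+v\sin t$, the map $x\mapsto V\circ x$ is
smooth, and its derivatives up to order $l$ are bounded by a constant
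times $\|V\|_{C^{l+1}}$. So for small $V$, the right-hand side of
\eqref{bishop} is a contraction of that ball. Its unique fixed point
$x(t;u,v)$ depends smoothly on $(u,v)$. Uniqueness gives
$$x(t;u,v)=x(0;\,u\cos t+v\sin t,\,-u\sin t+v\cos t),$$
so $x$ is jointly smooth in $(t,u,v)$. For each $l$, it converges in
$C^l$ to $u\cos t+v\sin t$ as $V\to0$ in a sufficiently high $C^k$ norm.
Only finitely many derivatives enter the smallness conditions below, and
we fix $k$ accordingly.

For each solution, $z\cdot z$ is real and has even modes
$\geqslant-2$. It is therefore a real combination of $1$, $\cos2t$ and
$\sin2t$, and the condition $z\cdot z\equiv1$ amounts to three equations
on $(u,v)$. When $V=0$, these cut out the orthonormal pairs
transversally. For small $V$ they cut out a nearby compact manifold
$\mathcal S$ of dimension $2n-1$. We regard $\mathcal S$ as a family of
closed curves $\gamma$ in $M_V\cong S^n$. It is invariant under
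translation of $t$.

When $V=0$, the map $\gamma\mapsto\dot\gamma(0)$ embeds $\mathcal S$ in
$TS^n$ as the round unit tangent bundle. For small $V$, its image still
meets each tangent space in a smooth strongly convex hypersurface
surrounding the origin. We define $F^V$ to be the Finsler metric with
these indicatrices. The construction has the following immediate
properties.
\begin{itemize}
\item Every curve in $\mathcal S$ has unit speed, and every unit vector
is the initial velocity of exactly one of them.
\item $F^0$ is the round metric, and $F^V\to F^0$ in $C^\infty$ as
$V\to0$ in $C^\infty$.
\item Every orthogonal map that preserves $V$ is an isometry of $F^V$.
\end{itemize}

\section{Direct proof of constant flag curvature}

\subsection{The variation fields}

Fix $\gamma\in\mathcal S$, given by the loop $z=x+iV\circ x$. The matrix
$dV=dV_{x(t)}$ is $\pi$-periodic. Let $T_0$ multiply the $j$th Fourier
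coefficient by $i\sgn j$ for all $j$. For each $e\in\mathbb R^{n+1}$, the
equation
$$\eta=e+T_0(dV\,\eta)$$
has a unique real $\pi$-periodic solution, again by contraction. Define a
complex matrix $P(t)$ by $P(t)e:=\eta+i\,dV\eta$. It has even modes
$\geqslant0$, and is uniformly close to the identity. Its columns form a
real basis of the tangent space of $\widehat M$ at $z(t)$.

Since $z\cdot z$ is real on $\widehat M$, the row vector $z(t)^TP(t)$ is
real. It also has odd modes $\geqslant-1$. Hence
$$z(t)^TP(t)=\ell_1\cos t+\ell_2\sin t$$
for constant real covectors $\ell_1$, $\ell_2$. These are close to $u^T$
and $v^T$. Let $e_1,\dots,e_{n-1}$ be a basis of
$\ker\ell_1\cap\ker\ell_2$, and put $E_j(t):=P(t)e_j$. These vectors are
tangent to $M_V$. Together with $\dot\gamma(t)$, they form a basis of its
tangent space, because this is so when $V=0$.

The fields $E_j\cos t$ and $E_j\sin t$ are tangent to $\widehat M$ and
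satisfy \eqref{disc}. So their real parts solve the linearization of
\eqref{bishop}, for suitable variations of $(u,v)$. The linearized
equation has unique solutions, so these fields are derivatives of the
family $z(t;u,v)$. They annihilate $z$ under the dot product, and are
therefore tangent to $\mathcal S$. Counting dimensions, we obtain:
\begin{quote}
The $2n-1$ fields $\dot\gamma$, $E_j\cos t$, $E_j\sin t$ form a basis of
$T_\gamma\mathcal S$.
\end{quote}

\subsection{The curves are geodesics}

Write $F=F^V$. The variations in $T_\gamma\mathcal S$ that vanish at time
$t_0$ are spanned by $E_j(t)\sin(t-t_0)$. Their derivatives at $t_0$ are
the vectors $E_j(t_0)$. So these vectors span the tangent space of the
indicatrix at $\dot\gamma(t_0)$. Thus $\xi:=F_y(\dot\gamma)$ satisfies
$\xi(E_j)=0$ and $\xi(\dot\gamma)=1$ at all times. It follows that
$\xi(Y)$ is constant in $t$ for every $Y\in T_\gamma\mathcal S$.

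All curves in $\mathcal S$ have unit speed. Varying this condition gives,
in local coordinates,
$$0=F_x\,Y+F_y\,\dot Y
 =\Big(F_x-\frac{d}{dt}F_y\Big)Y+\frac{d}{dt}\,\xi(Y).$$
The last term vanishes, and $Y(t)$ can be any tangent vector. So $\gamma$
satisfies the Euler--Lagrange equation. Hence $\mathcal S$ is the set of
all unit speed geodesics of $F$, and these are closed of length $2\pi$.

\subsection{The flag curvature}

We now know that $E_j\cos t$ and $E_j\sin t$ are Jacobi fields. With
$U_j:=D^2E_j+\mathcal RE_j-E_j$, their Jacobi equations read
$$U_j\cos t-2\,DE_j\sin t=0,\qquad U_j\sin t+2\,DE_j\cos t=0 .$$
Thus $DE_j=0$ and $U_j=0$, so that $\mathcal RE_j=E_j$. The $E_j$ span
the normal space. Therefore $F^V$ has constant flag curvature $1$.

\section{Telling the metrics apart}

\subsection{Recovering $M_V$ from the metric}

Let $\mathcal F$ be the space of smooth functions $f:S^n\to\mathbb C$
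such that $f\circ\gamma$ has only odd modes $\geqslant-1$, for every unit
speed geodesic $\gamma$ of $F^V$. This space depends only on the metric.
It contains the coordinate functions $z^0,\dots,z^n$ of $M_V$. We claim
that they span it.

For $\gamma\in\mathcal S$, let $a(\gamma):=z_{-1}$. The equation
$z\cdot z=1$ shows that $a$ takes values in the null cone
$\mathcal N=\{a\neq0: a\cdot a=0\}$. When $V=0$ we have $a=(u+iv)/2$. So
for small $V$, the map $a$ embeds $\mathcal S$ in $\mathcal N$ as a real
hypersurface that crosses each ray once, transversally. Translating $t$
by $s$ multiplies $a$ by $e^{-is}$.

Take $f\in\mathcal F$, $f\ne0$. Let $\mu$ be the least index for which
$f_\mu(\gamma):=(f\circ\gamma)_\mu$ is not identically zero on
$\mathcal S$. Translating $t$ by $s$ multiplies $f_\mu$ by $e^{i\mu s}$.
So $f_\mu$ extends to a smooth function $\tilde f$ on $\mathcal N$ with
$\tilde f(\lambda a)=\lambda^{-\mu}\tilde f(a)$ for all
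$\lambda\in\mathbb C^*$.

Let $Z_j\in T_\gamma\mathcal S\otimes\mathbb C$ be the vector
$E_j\cos t+i\,E_j\sin t$. Differentiating $f\circ\gamma$ along $\bar Z_j$
shows that $e^{-it}df(E_j)$ has modes $\geqslant\mu$. Then
$Z_j(f\circ\gamma)=e^{it}df(E_j)$ has modes $\geqslant\mu+2$, and hence
$Z_jf_\mu=0$. The same argument, applied to the coordinate functions,
gives $Z_ja=0$. So $Z_1,\dots,Z_{n-1}$ are independent vectors of type
$(0,1)$ on $\mathcal N$, tangent to $a(\mathcal S)$. Together with the
antiholomorphic radial field, they span all vectors of type $(0,1)$.

It follows that $\tilde f$ is holomorphic. It is thus a nonzero section
of $\mathcal O(-\mu)$ on the smooth quadric in $\mathbb{CP}^n$. This
forces $\mu=-1$, and $\tilde f$ is the restriction of a linear function.
Subtract from $f$ the corresponding combination of $z^0,\dots,z^n$. The
result lies in $\mathcal F$ and has no mode $-1$, so it is zero. This
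proves the claim.

Now let $\phi$ be an isometry from $F^V$ to $F^{V'}$, and let $z'$ be the
coordinates on $M_{V'}$. By the claim, $z'\circ\phi=Gz$ for a complex
matrix $G$. Comparing the modes $-1$ along geodesics shows that $G$ maps
$\mathcal N$ into itself. So $G^TG$ is a scalar, and that scalar is $1$
because $z\cdot z=z'\cdot z'=1$. Hence $M_{V'}=GM_V$ with
$G\in O(n+1,\mathbb C)$. This is statement (i).

\subsection{Randers metrics and projectively flat metrics}

Call a metric \emph{fibrewise analytic} if all its indicatrices are real
analytic. Randers metrics have this property, and navigation preserves
it. Locally projectively flat metrics with $K=1$ also have it, since they
are real analytic in their projective coordinates
(\cite[Theorem A]{LLZ}; see also \cite[\S 4]{Br}). So for (ii), it
suffices to show that $F^V$ is not fibrewise analytic.

Suppose that it is, and that $V$ vanishes near a great circle. All nearby
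great circles solve \eqref{bishop}, so $F^V$ agrees with the round metric
on an open subset of $TS^n$. By analyticity, the Cartan tensor then
vanishes in all directions over some nonempty open set $U\subset S^n$.
Since $D^2C+C=0$, it vanishes along every geodesic that meets $U$. At any
point of $S^n$, such geodesics fill a nonempty open set of directions.
Analyticity now gives $C\equiv0$.

Thus $F^V$ is Riemannian, and hence isometric to $F^0$. By (i),
$M_V=GS^n$ for some $G\in O(n+1,\mathbb C)$. The real subspace
$G\mathbb R^{n+1}$ contains an open piece of $S^n$, so it equals
$\mathbb R^{n+1}$. Hence $V\equiv0$, which proves (ii).

\subsection{Metrics of cohomogeneity one}

Let $n\geqslant3$, and consider the function $\rho=(x^0)^2+(x^1)^2$ on
$S^n$. Choose a smooth function $\chi\not\equiv0$ with compact support in
$(0,1)$, and put
$$V=\varepsilon\,\chi(\rho)\,\nabla\rho .$$
This field is odd. It vanishes near $\{\rho=0\}$, which contains a great
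circle. It is invariant under $SO(2)\times SO(n-1)$, whose principal
orbits are hypersurfaces. As $\varepsilon\to0$, the metrics $F^V$ converge
to the round metric.

If $n$ is odd, the Hopf field $W$ is a Killing field of $F^V$. Given
$c\in(0,1)$, we have $F^V(-cW)<1$ for small $\varepsilon$. Navigation by
$cW$ then produces metrics with $K=1$ that converge to $F_c$. They are
invariant under $U(1)\times U(\frac{n-1}2)$, whose principal orbits are
again hypersurfaces.

By \S 8.2, none of these metrics with $\varepsilon\neq0$ is fibrewise
analytic. So none is Randers or projectively flat, and by Theorem A none
is homogeneous. This proves (iii), and completes the proof of Theorem B.

\section{Discussion}

The case $m=1$ of \S 3--\S 5 is a converse to the theorem of Bao and
Shen. Inversion in the group exchanges left and right invariance. So, up
to a constant factor and an inner automorphism, their metrics and the
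round metric are the only right invariant Finsler metrics of constant
positive flag curvature on $S^3$.

Theorem A also completes the list of simply connected homogeneous Finsler
space forms. A homogeneous metric is complete, and its Cartan tensor and
the vertical derivative of that tensor are bounded. Under these
conditions, Akbar-Zadeh \cite{AZ} showed that a metric of constant flag
curvature is Riemannian if $K<0$, and locally Minkowskian if $K=0$. Up to
scale, the list therefore consists of hyperbolic spaces, Minkowski
spaces, round spheres, and the spheres $(S^n,F_c)$.

Theorem B shows that no such list is possible in cohomogeneity one, nor
in general. We have not classified the inhomogeneous metrics. In
particular, we do not know whether every metric with $K=1$ and
$\psi^2=\mathrm{id}$ arises from holomorphic discs as in \S 6.

\end{document}
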